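\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Sp}{\mathbb{S}^{2}}
\newcommand{\mE}{\mathsf{E}}
\newcommand{\mB}{\mathsf{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Efficient Spin Spectral Estimation with Arbitrary Masks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study high frequency estimation of the angular power spectrum of a Gaussian isotropic spin field, from one realization observed outside a mask. We first show that the Central Limit Theorem of Geller, Lan and Marinucci for the spin needlet estimator needs no regularity of the spectrum. A polynomial lower bound on the estimated quantity suffices, the $\mE$ and $\mB$ modes can be treated separately, and we find the exact rate in total variation. We then construct an asymptotically Gaussian estimator for any observed set of positive area. For slowly varying spectra of power-law size, it attains the local minimax risk with the exact constant. For smooth windows this constant is given by Knox's sky fraction formula. For narrow windows, down to one multipole, it is an integral involving the covariogram of the observed set. Two counterexamples show that our conditions on the size of the spectrum cannot be dropped.

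\begin{itemize}
\item Keywords and Phrases: Spin Random Fields, Spin Needlets, Angular Power Spectrum, Missing Observations, Total Variation Rates, Local Minimax Risk
\end{itemize}
\end{abstract}

\section{Introduction}

Statistical inference for random fields on the sphere has been shaped by Cosmology, where only one realization is available and part of it is hidden by foregrounds. Needlets \cite{npw} suit this setting because they are localized both in space and in frequency. Their use for spectral estimation goes back to \cite{bkmp}. Consistency with noise and gaps was proved in \cite{fg}, where rates, limit laws and efficiency are listed as further questions.

The polarization of the Cosmic Microwave Background is a spin field, and for such fields Geller, Lan and Marinucci \cite{glm} proved a Central Limit Theorem for a masked estimator built on the spin needlets of \cite{gm1}. They assume that $C_l=l^{-\alpha}g(l)$, with $g$ bounded above and below and $g^{(r)}(u)=O(u^{-r})$ for all $r$. They discard a neighbourhood of the mask of fixed width, and they estimate only the sum of the $\mE$ and $\mB$ spectra.

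Several extensions have appeared since. Mixed needlets \cite{gm2} give access to the two modes. For scalar fields, \cite{dlm} treats Whittle estimation and \cite{cm} gives quantitative limit theorems on the full sphere. In \cite{dmt} the windows may be narrower, and the condition on the derivatives is relaxed to $g^{(r)}(u)=O(u^{-(1-\beta)r})$, $\beta<1$. The closest work on optimality is by Marceca, Romero and Speckbacher \cite{mrs}. They find minimax rates, up to constants or logarithms, for one coefficient of a scalar spectrum; their multitaper bounds are for domains with piecewise analytic boundary. Efficiency for parametric Euclidean fields under infill asymptotics is studied in \cite{sw,infill}.

We obtain three results. Theorem \ref{thm1} removes all regularity assumptions from the theorem of \cite{glm}, allows the discarded neighbourhood to shrink, separates the modes and gives the exact rate of convergence. Theorem \ref{thm2} gives a Central Limit Theorem for a new estimator on any observed set of positive area, even one with empty interior. When the set contains all distances in a suitable sense, it also covers every window. Theorem \ref{thm3} shows that the variance of this estimator is the smallest possible, constant included, and that positive area is necessary for the full sky rate. As far as we know, the exact constant had not been established before, even for a scalar field on a spherical cap.

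The new estimator combines two known devices. Division by the covariogram of the observed set is the basis of the correlation function estimators of \cite{spc,chon}. Prewhitening by local differences was proposed for masked maps in \cite{dhs}, and is classical for quadratic variations \cite{il}. Our differences involve finitely many points, and this is what makes arbitrary masks tractable.

Section 2 describes the questions that motivate the paper. Sections 3 and 4 collect the geometric and probabilistic tools. Sections 5, 6 and 7 contain the three theorems, and Section 8 the counterexamples. Throughout, $B>1$ is fixed, $L=L_j=B^j$, and $j$ is large. We write $x_j\lesssim y_j$ if $x_j\le cy_j$ for a constant $c$, $x_j\approx y_j$ if the reverse bound also holds, and $x_j\sim y_j$ if $x_j/y_j\to1$. A quantity is $O(L^{-\infty})$ if it is $O(L^{-n})$ for every $n$. The operator, Hilbert--Schmidt and trace norms are $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$.

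\section{Motivations}

Forecasts for cosmological experiments rest on a rule known as Knox's formula: observing a fraction $f$ of the sky multiplies the variance of a binned spectrum by $1/f$. See \cite{knox,hivon}, and \cite{ef} for finer approximations. It is natural to ask whether some estimator achieves this variance, and whether any can do better.

The mask enters these questions in a delicate way. Besides the Galactic plane, it contains small discs around point sources, and more sources are found as the resolution improves. An idealized mask may therefore be dense, and then no needlet is centred at a fixed positive distance from it. We shall see that Knox's formula remains exact for such masks, but that it must be modified for windows of bounded width.

\section{Geometric Background}

We refer to \cite{gm1,vmk} for the standard facts in this Section. Fix an integer $s\ge0$; negative spin reduces to this case by conjugation. Give $SO(3)$ the Haar measure of mass $4\pi$, and put $x_g=ge_3\in\Sp$. A spin $s$ function is a function $u:SO(3)\to\mathbb{C}$ with $u(gR_z(\gamma))=e^{is\gamma}u(g)$. Thus $|u|$ is a function on $\Sp$. We regard $\cL=L^2(SO(3);\mathbb{C})$ as a \emph{real} Hilbert space, and write $\cH$ for the subspace of spin $s$ functions. Functions on $\Sp$ act on both spaces by multiplication.

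Let $Y_{lm}$ be real spherical harmonics, and let $\Pi_l$ be the projection of $L^2(\Sp;\mathbb{R})$ onto those of degree $l$. We identify a real sequence $\mu$ with the multiplier $\sum_l\mu_l\Pi_l$. Its kernel and norm are
\[
k_\mu(x\cdot y)=\sum_l\mu_l\frac{2l+1}{4\pi}P_l(x\cdot y),\qquad \|\mu\|_2^2=\sum_l(2l+1)\mu_l^2=\iint k_\mu^2 ,
\]
where $P_l$ is the Legendre polynomial. Let $\eth$ be the spin raising operator, a differential operator of order one. Put $q_l=\{(l-s)!/(l+s)!\}^{1/2}$ for $l\ge s$, $q_l=0$ otherwise, and
\[
J_\mE=\eth^sq,\qquad J_\mB=i\,\eth^sq,\qquad \Pi_{lA}=J_A\Pi_lJ_A^*\quad(A=\mE,\mB).
\]
The operator $\eth^s$ annihilates the degrees $l<s$. The functions $J_AY_{lm}$, $l\ge s$, form an orthonormal basis of $\cH$, the maps $J_A$ commute with rotations, and
\begin{equation}\label{add}
\sum_m|J_AY_{lm}(x)|^2=\frac{2l+1}{4\pi}.
\end{equation}

If $T$ is a Hilbert--Schmidt operator commuting with rotations, the squared norm of a row of its kernel does not depend on the row. Hence, for a bounded real function $u$,
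\begin{equation}\label{hs}
\|uT\|_2^2=\|Tu\|_2^2=\frac1{4\pi}\|u\|_{L^2}^2\|T\|_2^2 .
\end{equation}
We write $T\circ p$ for the operator whose kernel is that of $T$ multiplied by $p(x\cdot y)$. If $p$ is a polynomial, then $T\circ p=\sum_iu_iTv_i$, a finite sum in which the polynomials $u_i,v_i$ on $\Sp$ depend only on $p$.

Fix $c_0\ge2B$. Let $\Lambda_j=[L/c_0,c_0L]$ and $\Lambda_j^+=[L/(2c_0),2c_0L]$, and let $\Pi^{(j)}$ be the projection onto the degrees in $\Lambda_j^+$. Write $\Delta\mu_l=\mu_{l+1}-\mu_l$. For $0<\delta\le1$, call $\mu=\mu^{(j)}$ \emph{$\delta$-smooth} if it is supported where $l\approx L$ and $\sup_l|\Delta^n\mu_l|\lesssim L^{-\delta n}$ for each $n\ge0$.

\begin{lemma}\label{tools}
\emph{(a)} If $\psi\in C^\infty(\Sp)$, then $\|\Pi_l\psi\Pi_{l'}\|\le c_n(1+|l-l'|)^{-n}$ for every $n$.

\emph{(b)} Let $u$ be a fixed real polynomial. Then $\|[u,\mu]\Pi^{(j)}\|\lesssim\max|\Delta\mu_l|$, the maximum being over $l$ within distance $\deg u$ of $\Lambda_j^+$. Moreover $\|(uJ_A-J_Au)\Pi^{(j)}\|\lesssim L^{-1}$.

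\emph{(c)} If $\mu$ is $\delta$-smooth, the kernel of $J_A\mu J_A^*$ is $O\big(L^2(1+L^\delta d(x,y))^{-n}\big)$ for every $n$.
\end{lemma}

\begin{proof}
We have $\Pi_lu\Pi_{l'}=0$ when $\deg u<|l-l'|$. This gives (a), by polynomial approximation of $\psi$. It also gives
\[
[u,\mu]=\sum_{|d|\le\deg u}\sum_l(\mu_l-\mu_{l+d})\Pi_{l+d}u\Pi_l .
\]
For fixed $d$ the blocks are mutually orthogonal, so the first bound in (b) follows. Next,
\[
uJ_\mE-J_\mE u=[u,\eth^s]q+\eth^s[u,q].
\]
The differential operator $[u,\eth^s]$ has order at most $s-1$, and for $l\approx L$ we have $q_l\approx L^{-s}$ and $|\Delta q_l|\lesssim L^{-s-1}$. This proves the second bound.

For (c) we follow the scalar argument of \cite{mayeli,dmt}. The recurrence for Legendre polynomials gives $(1-t)k_\nu(t)=k_{\nu'}(t)$, where
\begin{equation}\label{rec}
\nu'_l=-\frac{\nu_{l+1}-2\nu_l+\nu_{l-1}}2-\frac{\nu_{l+1}-\nu_{l-1}}{2(2l+1)} .
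\end{equation}
If $\nu$ is $\delta$-smooth, so is $L^{2\delta}\nu'$. Take $\nu=L^{2s}q^2\mu$, which is $\delta$-smooth. Then $(1-x\cdot y)^nk_\nu(x\cdot y)$ is a polynomial of degree $O(L)$, bounded by $cL^{2-2n\delta}$. By Bernstein's inequality and Leibniz's rule, the derivatives of $k_\nu(x\cdot y)$ of order at most $2s$ are $O(L^{2+2s})$ everywhere. Where $d=d(x,y)\ge L^{-\delta}$, they are $O(L^{2+2s}(L^\delta d)^{-2n})$. The kernel of $J_A\mu J_A^*$ is obtained from $k_\nu$ by applying $L^{-s}\eth^s$, or $iL^{-s}\eth^s$, in each variable.
\end{proof}

\section{Spin Needlets and Spin Random Fields}

As in \cite{glm}, the field $P$ is centred, Gaussian and isotropic, with independent modes. Thus
\[
P=\cC^{1/2}Z,\qquad \cC=\sum_{l\ge s}\sum_AC_{lA}\Pi_{lA},\qquad \tr\cC<\infty,
\]
where $Z$ is white noise on $\cH$. We write $C_A$ for the sequence $(C_{lA})_l$ and put $C_l=C_{l\mE}+C_{l\mB}$. We fix a nonempty set $\cA\subseteq\{\mE,\mB\}$ of modes to be estimated. From now on, sums over $A$ run over $\cA$ unless we say otherwise. A real scalar field corresponds to $s=0$, $C_\mB=0$ and $\cA=\{\mE\}$.

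Let $b\ge0$ be a nonzero $C^\infty$ function supported in $[1/B,B]$, and let $e_{ls}=(l-s)(l+s+1)$. The sequence $b_j=(b(\sqrt{e_{ls}}/L))_l$ is $1$-smooth. Let $\{\xi_{jk},\lambda_{jk}\}$ be the cubature points and weights of \cite{npw}. They are exact up to degree $[2BL]$, the points are separated by $c/L$, and $\lambda_{jk}\approx L^{-2}$. The needlet coefficients are
\[
\beta_{jk}=\sqrt{\lambda_{jk}}\,(F_jP)(\xi_{jk}),\qquad F_j=\sum_AJ_Ab_jJ_A^* .
\]
For $\cA=\{\mE,\mB\}$ they are the spin needlet coefficients of \cite{gm1,glm}.

All our estimators are quadratic forms in $Z$. For a symmetric trace class operator $M\ne0$, the form $\langle Z,MZ\rangle$ has mean $\tr M$ and variance $\sigma^2=2\|M\|_2^2$. Its standardization $U$ lies in the second Wiener chaos and has cumulants
\[
\kappa_3=8\sigma^{-3}\tr M^3,\qquad\kappa_4=48\sigma^{-4}\tr M^4 .
\]
Write $d_{TV}(U)$ for the total variation distance from the law of $U$ to $N(0,1)$. We use the following results of Nourdin and Peccati \cite{np1,np2}.

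\begin{proposition}\label{np}
We have $d_{TV}(U)\le2\sqrt{\kappa_4/6}$, and hence $d_{TV}(U)\le4\|M\|/\sigma$. Along any sequence of such variables which converges in law to $N(0,1)$, we have $d_{TV}(U)\approx\max(|\kappa_3|,\kappa_4)$.
\end{proposition}

Adding a constant $t$ to $U$ changes $d_{TV}(U)$ by at most $|t|$.

\section{Spin Needlets Spectral Estimator}

Let $G\subset\Sp$ be a measurable mask, and let $\varepsilon_j>0$. Define
\[
\mathcal{K}_j=\{k:d(\xi_{jk},G)>\varepsilon_j\},\qquad f_j=\frac1{4\pi}\sum_{k\in\mathcal{K}_j}\lambda_{jk},\qquad
\widehat\Gamma_j^*=\frac1{f_j}\sum_{k\in\mathcal{K}_j}|\beta^*_{jk}|^2,
\]
where $\beta^*_{jk}$ is the needlet coefficient of $1_{\Sp\setminus G}P$. For fixed $\varepsilon_j$ and both modes, this is the estimator of \cite{glm}, with the factor $4\pi$ that is needed to centre it. Put $R=\sum_{l,A}b_j(l)^2C_{lA}\Pi_{lA}$ and
\[
\Gamma_j=\tr R,\qquad V_j=2\tr R^2,\qquad\tau_j=\frac{\tr R^3}{(\tr R^2)^{3/2}} .
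\]
Here $\Gamma_j$ is the quantity to be estimated, and $V_j$ is the variance of the full sky estimator.

\begin{condition}\label{poly}
There is $a>0$ such that $\Gamma_j\ge L^{-a}$ for all large $j$.
\end{condition}

\begin{remark}
This is implied by the conditions of \cite{glm} and \cite{dmt}. It allows arbitrary oscillations and gaps in the spectrum. When $\cA=\{\mB\}$, it puts no restriction on the $\mE$ mode.
\end{remark}

\begin{theorem}\label{thm1}
Assume Condition \ref{poly}. Let $\varepsilon_j\ge L^{-1+\delta}$ for some $\delta>0$, and suppose that $\liminf f_j>0$. Then $E\widehat\Gamma^*_j=\Gamma_j+O(L^{-\infty})$,
\[
(1-o(1))V_j\le\Var\widehat\Gamma_j^*\le(1+o(1))\frac{V_j}{f_j},
\]
and
\[
d_{TV}\Bigg(\frac{\widehat\Gamma_j^*-\Gamma_j}{\sqrt{\Var\widehat\Gamma_j^*}}\Bigg)\approx\tau_j,\qquad\text{where}\quad L^{-1}\lesssim\tau_j\lesssim L^{-1/2}.
\]
\end{theorem}

\begin{proof}
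The operator $R$ has rank $O(L^2)$, and each of its nonzero eigenvalues has multiplicity $\gtrsim L$. H\"older's inequality gives $\tau_j\gtrsim L^{-1}$, while $\tau_j\le\|R\|/\|R\|_2\lesssim L^{-1/2}$. By Condition \ref{poly}, each $\tr R^p$ is bounded below by a power of $L$.

Write $\widehat\Gamma^*_j=\langle Z,M'Z\rangle$ with $M'\ge0$. Propositions \ref{unf} and \ref{leak} below give the claims on the mean and variance, and also $\tr M'^3\approx\tr R^3$. Thus $\kappa_3\approx\tau_j$. Since $\tr M'^4\le\|M'\|_2\tr M'^3$, we have $\kappa_4\lesssim\kappa_3\to0$. Now apply both parts of Proposition \ref{np}. The standardized bias is $O(L^{-\infty})$, so it does not affect the rate.
\end{proof}

As in \cite{glm}, we compare $\widehat\Gamma_j^*$ with $f_j^{-1}\sum_{k\in\mathcal{K}_j}|\beta_{jk}|^2=\langle Z,MZ\rangle$. We do not need any decay of correlations.

\begin{proposition}\label{unf}
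For every spectrum, $\tr M=\Gamma_j$, $\tr M^2\le f_j^{-1}\tr R^2$, and
\[
\tr R^p\le\tr M^p\le f_j^{-p}\tr R^p\qquad(p\ge1).
\]
\end{proposition}

\begin{proof}
On the range of $F_j$, define the symmetric operator $T$ by $\langle u,Tu\rangle=\sum_{k\in\mathcal{K}_j}\lambda_{jk}|u(\xi_{jk})|^2$. For $u$ in this range, $|u|^2$ is a polynomial of degree at most $2BL$. Exactness of the cubature therefore gives $0\le T\le I$. By (\ref{add}), $\tr(T\Pi_{lA})=(2l+1)f_j$ for each $\Pi_{lA}$ in the range.

Since $F_jP=R^{1/2}Z$, we have $M=f_j^{-1}R^{1/2}TR^{1/2}$. Thus $M$ and $R$ have the same trace on each $\Pi_{lA}$, on which $R$ is scalar. Jensen's inequality gives $\tr M^p\ge\tr R^p$, and $0\le M\le R/f_j$ gives the upper bound. Finally, in an eigenbasis of $R$ with eigenvalues $r_i$,
\[
f_j^2\tr M^2=\sum_{i,i'}r_ir_{i'}T_{ii'}^2\le\sum_ir_i^2(T^2)_{ii}\le\tr(R^2T)=f_j\tr R^2 .\qedhere
\]
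\end{proof}

\begin{proposition}\label{leak}
$\|M'-M\|_1=O(L^{-\infty})\tr\cC$, uniformly in the spectrum.
\end{proposition}

\begin{proof}
Let $Su=(\sqrt{\lambda_{jk}}F_ju(\xi_{jk}))_{k\in\mathcal{K}_j}$, so that $\|S\|\le\sup b$. Then $M=f_j^{-1}\cC^{1/2}S^*S\cC^{1/2}$, and $M'$ is obtained by replacing $S$ with $S-S1_G$. By Lemma \ref{tools}(c),
\[
\|S1_G\|\le\|S1_G\|_2\lesssim L^2(L\varepsilon_j)^{-n}\quad\text{for every }n .
\]
Hence $\|M'-M\|_1\lesssim\|S1_G\|\,\|\cC^{1/2}\|_2^2=O(L^{-\infty})\tr\cC$.
\end{proof}

\begin{remark}
Both extreme rates occur. If $\sum_AC_{lA}\approx l^{-\alpha}$, as in \cite{glm}, the rate is exactly $B^{-j}$. If one multipole carries all the power in the window, it is exactly $B^{-j/2}$.
\end{remark}

\section{Estimation with arbitrary masks}

We now fix any mask $G$, and let $K$ be the closure of $\Sp\setminus G$. By mean square continuity, observing $P$ outside $G$ is the same as observing it on $K$. Define the sky fraction and the covariogram by
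\[
f=\frac{|K|}{4\pi},\qquad\rho(x\cdot y)=\frac1{4\pi}\int_{SO(3)}1_K(gx)1_K(gy)\,dg .
\]
The function $\rho$ is continuous, $\rho(1)=f$ and $2f-1\le\rho\le f$. Averaging over rotations gives
\begin{equation}\label{cov}
\iint_{K\times K}\phi(x\cdot y)\,dx\,dy=\iint\rho\,\phi .
\end{equation}

A \emph{window} is a real sequence $w=w^{(j)}$ supported in $\Lambda_j$, with $\max|w_l|\approx1$. Note that $\|w\|_2\gtrsim L^{1/2}$. We extend the previous notation, which corresponds to $w=b_j^2$, by putting
\[
r_A=wC_A,\qquad\Gamma_j=\sum_A\sum_l(2l+1)w_lC_{lA},\qquad V_j=2\sum_A\|r_A\|_2^2 .
\]

\begin{condition}\label{win}
Either \emph{(a)} $f>0$ and $w$ is $\delta$-smooth for some $\delta>0$, or \emph{(b)} $\min\rho>0$ and $w$ is arbitrary.
\end{condition}

\begin{condition}\label{dbl}
The field is not zero, and there are $a,c>0$ such that, for all $l,l'\ge s$,
\[
C_{l'}\le c\max\Big\{1,\Big(\frac{1+l}{1+l'}\Big)^a\Big\}\sum_AC_{lA}.
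\]
\end{condition}

The next condition is used only to identify constants.

\begin{condition}\label{slow}
There are $a,c>0$ such that, for each $A\in\cA$ and all $l,l'\ge s$, we have $0<C_{l'A}\le c(1+|l-l'|)^aC_{lA}$. Moreover $C_{l+1,A}/C_{lA}\to1$.
\end{condition}

\begin{remark}
Condition \ref{win}(b) holds whenever $f>1/2$; it is the distance thickness of \cite{mrs}. For $\cA=\{\mE,\mB\}$, Condition \ref{dbl} holds whenever $C_l\approx(1+l)^{-\alpha}$, and so under the assumptions of \cite{glm}. Suppose that $C_{lA}=(1+l)^{-\alpha_A}g_A(l)$ for both modes, with $g_A\approx1$. Then Condition \ref{dbl} holds if $\cA$ contains a mode with the smaller exponent, and Condition \ref{slow} holds if $g_A(l+1)-g_A(l)\to0$.
\end{remark}

We construct the estimator as follows. Fix an integer $N\ge a/4$, with $a$ as in Condition \ref{dbl}, and let $h=1/(2c_0L)$. Define on $\cL$
\[
\nabla u(g)=\sum_{n=-N}^N(-1)^n\binom{2N}{N+n}u(gR_y(nh)),\qquad D_l=\sum_{n=-N}^N(-1)^n\binom{2N}{N+n}d^l_{ss}(nh),
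\]
where $d^l_{ss}$ is Wigner's function. Thus $\nabla$ is a symmetric difference of order $2N$ along a geodesic.

\begin{lemma}\label{filter}
The operator $\nabla$ preserves degrees, and has norm at most $\min(2,lh)^{2N}$ in degree $l$. Its compression to $\cH$ is multiplication by $D_l$ in degree $l$. On $\Lambda_j^+$ we have $D_l\approx1$ and $|\Delta^nD_l|\lesssim L^{-n}$ for every $n$.
\end{lemma}

\begin{proof}
On the matrix coefficients of degree $l$, right translation by $R_y(t)$ acts on the second index as $e^{-it\mathsf{m}}$. Here $\mathsf{m}$ is self-adjoint with eigenvalues $-l,\dots,l$. So $\nabla$ acts as $(2\sin(h\mathsf{m}/2))^{2N}$, which gives the norm bound.

The space $\cH$ corresponds to a fixed unit vector of weight $\pm s$, and $D_l$ is the expectation of $\nabla$ in this vector. The expectation of $\mathsf{m}^2$ is $(l(l+1)-s^2)/2$. For $lh\le\pi$, Jensen's inequality therefore gives
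\[
D_l\ge\{2\pi^{-2}h^2(l(l+1)-s^2)\}^N .
\]
Finally,
\[
d^l_{ss}(\theta)=\cos^{2s}(\theta/2)\,{}_2F_1\big(s-l,l+s+1;1;\sin^2(\theta/2)\big).
\]
For complex $l=O(L)$ and $|\theta|\le Nh$, the series is dominated by $(1-Nh/2)^{-cL}=O(1)$. Cauchy's estimates in the variable $l$ give the bounds on $\Delta^nD_l$.
\end{proof}

Let $\Omega_j$ be the set of $g$ such that $gR_y(nh)e_3\in K$ for all $|n|\le N$. The field $X=\nabla P$ is observed on $\Omega_j$. Put
\[
\omega_j=1_{\Omega_j},\qquad\rho_j(\gamma)=\frac1{4\pi}\int\omega_j(g)\omega_j(g\gamma)\,dg .
\]
Translations are continuous in $L^1(SO(3))$. Hence, whatever the set $K$,
\begin{equation}\label{stein}
\|\omega_j-1_K\|_{L^2}\to0,\qquad\sup_\gamma|\rho_j(\gamma)-\rho(e_3\cdot\gamma e_3)|\to0 .
\end{equation}

Let $W=\sum_AJ_A(wD^{-2})J_A^*$, extended by zero to $\cL$. It commutes with rotations, so its kernel has the form $\mathsf{k}(g^{-1}g')$, with values in the real $2\times2$ matrices. Take $\kappa=f/2$ in case (a) and $\kappa=\frac12\min\rho$ in case (b). Our estimator is
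\[
\widetilde\Gamma_j=\iint_{\Omega_j\times\Omega_j}\frac{\langle X(g),\mathsf{k}(g^{-1}g')X(g')\rangle}{\max\{\rho_j(g^{-1}g'),\kappa\}}\,dg\,dg' .
\]
It requires no knowledge of the spectrum beyond an upper bound on $a$. Finally, define
\[
\cV_j=\frac{V_j}f\quad\text{in case (a)},\qquad\cV_j=2\sum_A\iint\frac{k_{r_A}(x\cdot y)^2}{\rho(x\cdot y)}\,dx\,dy\quad\text{in case (b)}.
\]

\begin{theorem}\label{thm2}
Assume Conditions \ref{win} and \ref{dbl}. The bias of $\widetilde\Gamma_j$ is $O(L^{-\infty})$ in case (a), and zero in case (b). Moreover $\Var\widetilde\Gamma_j\approx V_j$ and
\[
d_{TV}\Bigg(\frac{\widetilde\Gamma_j-\Gamma_j}{\sqrt{\Var\widetilde\Gamma_j}}\Bigg)\to0 .
\]
This distance is $O(B^{-j})$ if $w$ is $1$-smooth, in particular for the needlet window. If Condition \ref{slow} also holds, then $\Var\widetilde\Gamma_j\sim\cV_j$.
\end{theorem}

\begin{proof}
Put $\overline C=C_{[L]}$. By Condition \ref{dbl}, $\overline C\gtrsim L^{-a}$, and $\sum_AC_{lA}\approx C_l\approx\overline C$ for $l\approx L$. Hence $V_j\approx\overline C^2\|w\|_2^2$, which is bounded below by a power of $L$.

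Let $Y=\nabla\cC^{1/2}$. Lemma \ref{filter} and the choice $4N\ge a$ give
\begin{equation}\label{white}
\|Y\|^2\le\sup_lC_l\min(2,lh)^{4N}\lesssim\overline C .
\end{equation}
Let $H$ be the symmetric operator with kernel $\mathsf{k}/\max(\rho_j,\kappa)$. Then $\widetilde\Gamma_j=\langle Z,MZ\rangle$, where now
\[
M=Y^*\omega_jH\omega_jY .
\]
The theorem follows from Proposition \ref{np} and the three Propositions below.
\end{proof}

\begin{proposition}\label{bias}
For every spectrum, $E\widetilde\Gamma_j-\Gamma_j$ vanishes in case (b), and is $O(L^{-\infty})\tr\cC$ uniformly in case (a). Under Condition \ref{dbl}, $\|M\|_2^2\approx V_j$.
\end{proposition}

\begin{proof}
By isotropy, $e(\gamma)=E\langle X(g),\mathsf{k}(\gamma)X(g\gamma)\rangle$ does not depend on $g$. Also $|e(\gamma)|\lesssim|\mathsf{k}(\gamma)|\tr\cC$. Using Lemma \ref{filter} for the second identity, we have
\[
E\widetilde\Gamma_j=4\pi\int e\,\frac{\rho_j}{\max(\rho_j,\kappa)}\,d\gamma,\qquad\Gamma_j=E\langle X,WX\rangle=4\pi\int e\,d\gamma .
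\]
By (\ref{stein}), the set $\{\rho_j<\kappa\}$ is empty in case (b). In case (a), $d(e_3,\gamma e_3)$ is bounded below on this set. There $\mathsf{k}=O(L^{-\infty})$ by Lemma \ref{tools}(c), since $wD^{-2}$ is $\delta$-smooth. This proves the first claim.

Apply it to a spectrum carried by one pair $(l,A)$ with $A\in\cA$. We get
\[
\tr(M\Pi_{lA})=(2l+1)(w_l+O(L^{-\infty}))C_{lA}.
\]
By Bessel's inequality, $2\|M\|_2^2\ge2\sum_A\sum_{l\in\Lambda_j}(\tr M\Pi_{lA})^2/(2l+1)\sim V_j$. Conversely, (\ref{white}) gives $\|M\|_2\le\|Y\|^2\kappa^{-1}\|W\|_2\lesssim\overline C\|w\|_2$.
\end{proof}

\begin{proposition}\label{opn}
$\|M\|/\|M\|_2\to0$. If $w$ is $1$-smooth, this ratio is $O(L^{-1})$.
\end{proposition}

\begin{proof}
By (\ref{white}) and Proposition \ref{bias}, the ratio is $\lesssim\|H\|/\|w\|_2$. Write $\rho_\kappa=\max(\rho,\kappa)$. Given $\eta>0$, choose a polynomial $p$ with $|p-1/\rho_\kappa|\le\eta$ on $[-1,1]$. By (\ref{stein}),
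\begin{equation}\label{Hp}
\|H-W\circ p\|_2\lesssim(\eta+o(1))\|w\|_2,
\end{equation}
with a constant independent of $\eta$. Also $\|W\circ p\|\le c_p\|W\|=O(1)=o(\|w\|_2)$. As $\eta$ is arbitrary, the first claim follows.

If $w$ is $1$-smooth, then $\|w\|_2\approx L$. Schur's test and Lemma \ref{tools}(c) give $\|H\|\le\kappa^{-1}\int|\mathsf{k}|=O(1)$.
\end{proof}

\begin{proposition}\label{const}
Under Conditions \ref{win}, \ref{dbl} and \ref{slow}, $2\|M\|_2^2\sim\cV_j$.
\end{proposition}

\begin{proof}
Keep $\eta$ and $p$ as above. Choose a polynomial $\chi$ on $\Sp$ with $0\le\chi\le1$ and $\|\chi-1_K\|_{L^2}\le\eta$. Put
\[
\Phi(T)=\chi(T\circ p)\chi=\sum_iu_iTv_i,
\]
where $u_i,v_i$ are fixed polynomials. By (\ref{hs}), (\ref{stein}), (\ref{white}) and (\ref{Hp}),
\[
\|M-Y^*\Phi(W)Y\|_2\lesssim(\eta+o(1))\overline C\|w\|_2 .
\]

By Lemma \ref{filter}, $Y^*J_A=J_AC_A^{1/2}D$. For $A\in\cA$ and $l\approx L$, the increments of $C_A^{1/2}D$ are $o(\overline C^{1/2})$, by Condition \ref{slow}. For any fixed polynomial $u$, the two parts of Lemma \ref{tools}(b) then give
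\[
\|(Y^*uJ_A-J_AuC_A^{1/2}D)\Pi^{(j)}\|=o(\overline C^{1/2}).
\]
We use this on both sides of the multiplier $wD^{-2}$, and obtain
\[
\Big\|Y^*\Phi(W)Y-\sum_AJ_A\Phi(r_A)J_A^*\Big\|_2=o(\overline C\|w\|_2).
\]
The last sum has squared norm $\sum_A\|\Phi(r_A)\|_2^2$. By (\ref{hs}) again,
\[
\|\Phi(r_A)-1_K(r_A\circ\rho_\kappa^{-1})1_K\|_2\lesssim\eta\|r_A\|_2 .
\]
Let $j\to\infty$ and then $\eta\to0$. In view of (\ref{cov}),
\[
2\|M\|_2^2=2\sum_A\iint k_{r_A}^2\frac{\rho}{\rho_\kappa^2}+o(V_j).
\]
In case (b) we have $\rho_\kappa=\rho$. In case (a) we conclude by the next Lemma.
\end{proof}

\begin{lemma}\label{conc}
Assume Condition \ref{slow}, and let $w$ be a $\delta$-smooth window. For $A\in\cA$ and every continuous $\phi$, we have $\iint k_{r_A}^2\phi=(\phi(1)+o(1))\|r_A\|_2^2$.
\end{lemma}

\begin{proof}
Write $r=r_A$. Since $C_{l+1,A}/C_{lA}\to1$, for each fixed $n$
\[
\|\Delta^nr\|_{\ell^2}\le\|C_A\Delta^nw\|_{\ell^2}+o(\|r\|_{\ell^2})\lesssim\big(L^{1/2+a-n\delta}+o(1)\big)\|r\|_{\ell^2}.
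\]
Take $n$ so large that the exponent is negative. The Parseval and H\"older inequalities give
\[
\|\Delta r\|_{\ell^2}\le\|r\|_{\ell^2}^{1-1/n}\|\Delta^nr\|_{\ell^2}^{1/n}=o(\|r\|_{\ell^2}).
\]
By (\ref{rec}), $\iint k_r^2(1-x\cdot y)^2\lesssim\|\Delta r\|_2^2=o(\|r\|_2^2)$. So the probability measure $k_r^2\,dx\,dy/\|r\|_2^2$ concentrates where $x\cdot y=1$.
\end{proof}

\begin{remark}
Assume Conditions \ref{win}(b), \ref{dbl} and \ref{slow}. The last argument, with $n=1$, shows that $\cV_j\sim V_j/f$ whenever $\|\Delta w\|_{\ell^2}=o(\|w\|_{\ell^2})$. This covers flat bins whose width diverges arbitrarily slowly. For a single multipole $l$ and a single mode $A$, the asymptotics of Legendre polynomials \cite{szego} show that the unbiased estimator $\widetilde\Gamma_j/(2l+1)$ of $C_{lA}$ has variance asymptotic to
\[
\frac{2C_{lA}^2}{2l+1}\cdot\frac1\pi\int_0^\pi\frac{d\theta}{\rho(\cos\theta)} .
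\]
The second factor is larger than $1/f$ unless $\rho$ is constant.
\end{remark}

\section{Efficiency}

We now compare our estimators with all measurable functions of $P|_K$. Let $\mathcal{N}_j(T)$ be the set of spectra $C'$ obtained from $C$ by replacing $C_A$ with $C_A(1+u_A)$ for $A\in\cA$, where the $u_A$ are supported in $\Lambda_j^+$ and $\sum_A\|u_A\|_2^2\le T^2$. Note that $\max_l|u_{lA}|\lesssim TL^{-1/2}$. With primes referring to $C'$, the local minimax risk is
\[
\cR_j(T)=\inf_{\widehat\Gamma}\sup_{C'\in\mathcal{N}_j(T)}E'(\widehat\Gamma-\Gamma_j')^2 .
\]
We call an estimator \emph{efficient} if its maximal risk over $\mathcal{N}_j(T)$ is asymptotic to $\cV_j$ or smaller, for every $T$.

\begin{theorem}\label{thm3}
Assume Condition \ref{slow}.

\emph{(i)} Under Condition \ref{win}, $\lim_{T\to\infty}\liminf_j\cR_j(T)/\cV_j\ge1$.

\emph{(ii)} Under Conditions \ref{win} and \ref{dbl}, $\widetilde\Gamma_j$ is efficient. Hence equality holds in (i).

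\emph{(iii)} Let $w=b_j^2$, $f>0$ and $|\partial G|=0$. Then $\widehat\Gamma_j^*$ with $\varepsilon_j=L^{-1/2}$ is efficient, whether or not Condition \ref{dbl} holds.

\emph{(iv)} If $f=0$, then $\lim_{T\to\infty}\liminf_j\cR_j(T)/V_j=\infty$ for every window.
\end{theorem}

\begin{proof}
Fix any $\kappa>0$ and $\eta\in(0,1)$, and choose a polynomial $p$ with $|p\rho_\kappa-1|\le\eta$. Put
\[
\mu_A=z\,(r_A\circ p),\qquad\Sigma=\sum_A\iint k_{r_A}^2p,
\]
where $z>0$ is chosen so that $\sum_A\|\mu_A\|_2^2=1$. The $\mu_A$ are multipliers supported in $\Lambda_j^+$. We have
\[
\sum_A\tr(r_A\mu_A)=z\Sigma,\qquad\sum_A\iint k_{\mu_A}^2\rho\le(1+\eta)z^2\Sigma,\qquad z^2\Sigma\ge\frac1{\max p}\ge\frac\kappa2 .
\]
Propositions \ref{vt} and \ref{info} below therefore give
\[
\cR_j(T)\ge\frac{z^2\Sigma^2}{\frac12(1+\eta)z^2\Sigma+o(1)+\pi^2T^{-2}}\ge\frac{2\Sigma}{1+\eta+o(1)+4\pi^2\kappa^{-1}T^{-2}} .
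\]
Let $j\to\infty$, then $T\to\infty$, then $\eta\to0$. For every $K$, every window and every $\kappa$ we obtain
\[
\lim_{T\to\infty}\liminf_j\frac{\cR_j(T)}{2\sum_A\iint k_{r_A}^2/\rho_\kappa}\ge1 .
\]
With $\kappa$ as in Section 6 this is (i), by Lemma \ref{conc} in case (a). If $f=0$, the denominator is $V_j/\kappa$, and letting $\kappa\to0$ gives (iv).

Replacing $C$ by $C'\in\mathcal{N}_j(T)$ multiplies the operator $M$ of a quadratic estimator, on both sides, by an operator within $o(1)$ of the identity. So the variance changes by a factor $1+o(1)$, uniformly. The bias bounds in Propositions \ref{leak} and \ref{bias} are uniform too. Thus (ii) follows from Theorem \ref{thm2}.

For (iii), Condition \ref{slow} implies Condition \ref{poly}. The cubature measures converge weakly to area, and the sets $\{d(\cdot,G)>\varepsilon\}$ are open. Hence $\liminf f_j\ge|\Sp\setminus\overline G|/4\pi=f$, and Theorem \ref{thm1} applies.
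\end{proof}

For the two Propositions, let $\mu_A$ be any multipliers supported in $\Lambda_j^+$ with $\sum_A\|\mu_A\|_2^2=1$. For $|t|\le T$ put $C_A(t)=C_A(1+t\mu_A)$, and let $\cC_t$ be the corresponding covariance. Let $Q_t$ be the orthogonal projection in $\cH$ whose kernel is $\{u:\cC_t^{1/2}u=0\text{ on }K\}$. This makes sense because $u\mapsto\cC_t^{1/2}u(g)$ is a bounded functional, by (\ref{add}). Define
\[
H_t=\sum_AJ_A\frac{\mu_A}{1+t\mu_A}J_A^*,\qquad I(t)=\tfrac12\|Q_tH_tQ_t\|_2^2 .
\]

\begin{proposition}\label{vt}
Suppose that $C_{lA}>0$ for $A\in\cA$. Then
\[
\cR_j(T)\ge\frac{\big(\sum_A\tr(r_A\mu_A)\big)^2}{\sup_{|t|\le T}I(t)+\pi^2T^{-2}} .
\]
\end{proposition}

\begin{proof}
This is the van Trees inequality \cite{gl}. Only finitely many Gaussian coordinates depend on $t$. Writing $P=\cC_t^{1/2}Z$, the full sky score is $\frac12(\langle Z,H_tZ\rangle-\tr H_t)$. The field on $K$ generates the same $\sigma$-field as $Q_tZ$. So the conditional expectation of the score is
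\[
S_t=\tfrac12\big(\langle Z,Q_tH_tQ_tZ\rangle-\tr Q_tH_tQ_t\big),
\]
which has mean zero and variance $I(t)$.

The target $\Gamma(t)$ is affine in $t$, with slope $\sum_A\tr(r_A\mu_A)$. By truncation we may assume that $\widehat\Gamma$ is bounded. For the prior $\varpi(t)=T^{-1}\cos^2(\pi t/2T)$, integration by parts shows that the slope equals
\[
\int_{-T}^TE_t\big[(\widehat\Gamma-\Gamma(t))(S_t+\varpi'/\varpi)\big]\varpi\,dt .
\]
Apply the Cauchy--Schwarz inequality, noting that $\int\varpi'^2/\varpi=\pi^2T^{-2}$.
\end{proof}

To bound $I(t)$ we exhibit vectors in the kernel of $Q_t$. Put $\nu=qC_A(t)^{1/2}$, with $\nu^{-1}$ understood as zero for $l<s$, and suppose that $\nu_l^{-1}$ grows at most polynomially. If $\psi$ is smooth and vanishes near $K$, then for every polynomial $v$
\begin{equation}\label{ker}
Q_tJ_A\,\nu^{-1}\psi\,\nu v=0 .
\end{equation}
Indeed, $\cC_t^{1/2}$ maps $J_A\nu^{-1}\psi\nu v$ to $\eth^s(\psi\nu v)$, or to $i$ times this function, and $\eth$ is a local operator.

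\begin{proposition}\label{info}
Under Condition \ref{slow}, $\sup_{|t|\le T}I(t)\le\frac12\sum_A\iint k_{\mu_A}^2\rho+o(1)$.
\end{proposition}

\begin{proof}
Since $K$ is closed, there is a smooth $\chi$ with $0\le\chi\le1$, $\chi=1$ near $K$ and $\|\chi-1_K\|_{L^2}\le\eta$. Put $\psi=1-\chi$. By (\ref{ker}),
\[
Q_tJ_A\psi\Pi^{(j)}=Q_tJ_A\sum_{l\in\Lambda_j^+}\ \sum_{d\ge s-l}\Big(1-\frac{\nu_l}{\nu_{l+d}}\Big)\Pi_{l+d}\psi\Pi_l .
\]
By Lemma \ref{tools}(a), the norm of this operator is at most
\[
c_n\sum_d(1+|d|)^{-n}\sup_{l\in\Lambda_j^+,\ l+d\ge s}\Big|1-\frac{\nu_l}{\nu_{l+d}}\Big| .
\]
We use Condition \ref{slow} and $\max_l|t\mu_{lA}|\to0$. They show that each supremum tends to zero, uniformly in $t$, and is $O((1+|d|)^{a+s})$. By dominated convergence, $\|Q_tJ_A\psi\Pi^{(j)}\|\to0$ uniformly in $t$. Consequently
\[
\Big\|Q_tH_tQ_t-\sum_AQ_tJ_A\chi\mu_A\chi J_A^*Q_t\Big\|_2\to0,
\]
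and so $2I(t)\le\sum_A\|\chi\mu_A\chi\|_2^2+o(1)$. By (\ref{hs}) and (\ref{cov}), the last sum is $\sum_A\iint k_{\mu_A}^2\rho+O(\eta)$. Since $\eta$ is arbitrary, the proof is complete.
\end{proof}

\begin{remark}
Lemma \ref{tools}(a) also settles a conjecture in \cite{mrs}. Let $0<\beta\le1/2$, and consider generalized scalar fields $P$ with $C_l\le1$ and $|\Delta C_l|\le(1+l)^{-\beta}$. For domains $K$ of diameter less than $\pi$ with piecewise analytic boundary, \cite[Theorem 1.2]{mrs} places the minimax risk for $C_l$ between constant multiples of $l^{-2\beta}$ and $l^{-2\beta}\log^{10}l$. The authors conjecture that the lower bound is the truth.

To see that it is, take a smooth $\psi$ supported in the interior of $K$ with $\int\psi^2=4\pi$, and use the tapered estimator $\|\Pi_l(\psi P)\|_{L^2}^2/(2l+1)$. Its variance is at most $2\sup\psi^4/(2l+1)$. Its mean is $\sum_np_nC_n$, where $p_n=\|\Pi_l\psi\Pi_n\|_2^2/(2l+1)$. These weights sum to one by (\ref{hs}), and $p_n\lesssim(1+|n-l|)^{-3}$. Since $|C_n-C_l|\lesssim|n-l|\,l^{-\beta}$, the risk is $O(l^{-2\beta})$.
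\end{remark}

\section{Limits of estimation}

One might hope to drop Condition \ref{poly} from Theorem \ref{thm1}, or to replace Condition \ref{dbl} by Condition \ref{poly} in Theorem \ref{thm2}. We show that neither is possible, whatever estimator is used. In this Section $w=b_j^2$ and $C_\mE=C_\mB$. The first example uses the fact, also exploited in \cite{mrs}, that a small set only sees the covariance at short distances.

\begin{proposition}\label{ex1}
Let $K$ have diameter $\theta_0<\pi$, and let $0<\eta_j=O(L^{-\infty})$. There are a function $b$ as in Section 4, and two spectra giving the same law on $K$, such that $\Gamma_j,\Gamma_j'\ge\eta_j$ for large $j$ and $\limsup\Gamma_j'/\Gamma_j=\infty$. In particular, no estimator satisfies $\widehat\Gamma_j/\Gamma_j\to1$ in probability for all spectra with $\Gamma_j\ge\eta_j$ eventually.
\end{proposition}

\begin{proof}
Write $y_l=(2l+1)C_{lA}$. Since $C_\mE=C_\mB$, the law on $K$ is determined by the function $\sum_ly_ld^l_{ss}(\theta)$ on $[0,\theta_0]$. Take a smooth nonzero $\phi\ge0$ supported in $(-1,\cos\theta_0)$, and expand
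\[
\phi(\cos\theta)d^n_{ss}(\theta)=\sum_l\phi_{ln}d^l_{ss}(\theta).
\]
As functions of $t=\cos\theta$, the $\sqrt{l+1/2}\,d^l_{ss}$ are orthonormal, and they are Jacobi polynomials times a fixed weight. Polynomial approximation of $\phi$ shows that $\epsilon(x)=\sup_{|l-n|\ge x}|\phi_{ln}|$ decays faster than any power of $x$. Darboux's formula \cite{szego} gives $\phi_{nn}\to\pi^{-1}\int_0^\pi\phi(\cos\theta)\,d\theta>0$.

Put $y^0_l=\sum_{j:\,l\in\Lambda_j}\eta_j$ and $\sigma_j=\epsilon(\sqrt{L_j})+\max_{l\in\Lambda_j}y^0_l$. Then $\sigma_j=O(L_j^{-\infty})$. Take disjoint open intervals $I_0,I_1,\dots$ in $(1/B,B)$. Choose levels $j_n$ and multipoles $l_n$, $n\ge1$, as follows, writing $L_{(n)}=L_{j_n}$:
\begin{itemize}
\item the sets $\Lambda_{j_n}^+$ are disjoint, and $L_{(n)}\ge4^n$;
\item $\sqrt{e_{ls}}/L_{(n)}\in I_n$ whenever $|l-l_n|\le\sqrt{L_{(n)}}$.
\end{itemize}
Let $b$ be a bump of height one in $I_0$, plus one bump in each $I_n$. The $n$-th bump is a rescaled copy of a fixed one. It is centred at $\sqrt{e_{l_ns}}/L_{(n)}$, and has radius $1/(2L_{(n)})$ and height $L_{(n)}\sigma_{j_n}^{1/2}$. Because $\sigma_j$ decays rapidly, $b$ is $C^\infty$.

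Set $z_l=\sum_{n\ge1}2^{-n}\phi_{ll_n}$. This sequence is summable, and $\sum_lz_ld^l_{ss}$ vanishes on $[0,\theta_0]$. Hence $y=y^0+\max(-z,0)$ and $y'=y^0+\max(z,0)$ give the same law on $K$. The bump in $I_0$ ensures that $\Gamma_j,\Gamma'_j\ge\eta_j$.

At level $j_n$, the window is nonzero only at $l_n$ and at multipoles of $\Lambda_{j_n}$ farther than $\sqrt{L_{(n)}}$ from every $l_{n'}$. At the latter $|z_l|\le\sigma_{j_n}$, while $z_{l_n}\gtrsim2^{-n}$ for large $n$. Thus
\[
\Gamma_{j_n}\lesssim L_{(n)}\sigma_{j_n},\qquad\Gamma'_{j_n}\gtrsim2^{-n}L_{(n)}^2\sigma_{j_n},
\]
and the ratio diverges.
\end{proof}

Thus a polynomial lower bound is the weakest one that works for every $b$. The second example shows that, under a dense mask of small discs, even the mildest unbounded dips in the spectrum destroy the full sky rate.

\begin{proposition}\label{ex2}
Let $1\ge\gamma_l\downarrow0$, and fix $b$. There are a closed set $K$, with $f$ as close to one as we wish, and a spectrum satisfying Condition \ref{poly}, such that
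\[
\gamma_l(1+l)^{-3}\le C_{lA}\le(1+l)^{-3}\qquad\text{and}\qquad\lim_{T\to\infty}\limsup_j\frac{\cR_j(T)}{V_j}=\infty .
\]
\end{proposition}

\begin{proof}
We may increase $\gamma_l$ so that $\gamma_l\ge(1+l)^{-1}$. Fix $\delta_n>0$ with $\sum\delta_n^2$ small. We shall choose levels $j_n$ so sparse that $\min\Lambda_{j_{n+1}}\ge L_{j_n}^2$. Put $\gamma^{(n)}=\max_{l\in\Lambda_{j_n}}\gamma_l$. Let $C_{lA}=\gamma^{(n)}(1+l)^{-3}$ on $\Lambda_{j_n}$, and $C_{lA}=(1+l)^{-3}$ for all other $l$.

Write $L=L_{j_n}$. Take a cubature as in Section 4 with $O(L^2)$ points, exact up to degree $3c_0L$. Convolve the cubature measure with a smooth zonal bump of integral one and radius $\delta_n/L$, and call the result $\psi_n$. Then $\psi_n-1$ contains only degrees above $3c_0L$. Its derivatives of order $r\le s+3$ are bounded by $c(\delta_n)L^r$. Let $G$ be the union, over all $n$, of the open discs of radius $2\delta_n/L_{j_n}$ around these cubature points. Then $|G|\lesssim\sum\delta_n^2$, and each $\psi_n$ vanishes near $K=\Sp\setminus G$.

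At level $j_n$, take $\mu_A$ proportional to $r_A$. Let $v$ be a unit vector with degrees in $\Lambda_{j_n}$. By (\ref{ker}),
\[
Q_tJ_Av=-Q_tJ_A\nu^{-1}(\psi_n-1)\nu v .
\]
The function $(\psi_n-1)\nu v$ contains only degrees $l>2c_0L$. Its Sobolev norm of order $s+3$ is $\lesssim c(\delta_n)(\gamma^{(n)})^{1/2}L^{3/2}$. For these degrees, the sparsity of the levels gives $C_{lA}\gtrsim L^2l^{-5}$, and hence $\nu_l^{-1}\lesssim l^{s+3}L^{-3/2}$. Therefore
\[
\|Q_tJ_Av\|\lesssim c(\delta_n)(\gamma^{(n)})^{1/2}.
\]
Choose $j_n$ so large that the right side tends to zero. Then $\sup_{|t|\le T}I(t)\to0$ along $j_n$, for every $T$. Proposition \ref{vt} gives $\cR_{j_n}(T)\ge(1-o(1))\,T^2V_{j_n}/(2\pi^2)$.
\end{proof}

Two cases remain outside our efficiency results. The first is a mode of smaller order than the other, under a mask whose boundary has positive area. The second is a window which is not $\delta$-smooth, on a set whose covariogram vanishes somewhere. The lower bound in the proof of Theorem \ref{thm3} applies to both, but we have not proved a matching upper bound.

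\end{document}
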